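# The exact channel quality needed to control and observe a nonlinear system

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nonlinear plant is actuated through a channel that multiplies its input by an i.i.d. random gain. We determine the best mean-square rate at which the plant can locally track its free orbits, over all causal controllers and for any number of inputs. The answer is a variational formula over invariant measures and invariant subbundles. It gives a necessary and sufficient condition on the channel, and the condition is global under a controllability hypothesis. For linear plants it gives an explicit formula for the critical value of the modified algebraic Riccati equation. For diffeomorphisms with finitely many periodic points of each period, feedback of the form $\kappa(x)-\kappa(z)$ is as good as arbitrary causal control. We also determine the exact threshold for global nonlinear state estimation with intermittent observations.

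## 1. Introduction

Consider the plant

$$x_{n+1}=f(x_n)+\xi_nB(x_n)u_n,\qquad x_n\in\mathbb R^N,\quad u_n\in\mathbb R^d. \tag{1}$$

The scalar gains $\xi_n$ are i.i.d. with mean $m\neq0$ and variance $\sigma^2\in(0,\infty)$. Put

$$q=\frac{\sigma^2}{m^2+\sigma^2},\qquad C=\tfrac12\log\frac1q .$$

The number $C$ is Elia's mean-square capacity [2]. For an erasure channel, where $\xi_n\in\{0,1\}$, the number $q$ is the erasure probability. We ask how large $C$ must be.

### Best previous results

*Linear plants.* Let $(A,B)$ be stabilizable, with unstable eigenvalues $\alpha_i$. Mean-square stabilization is possible exactly when $q$ is below the critical value $q_c$ of a modified Riccati equation, and

$$\prod_i|\alpha_i|^{-2}\le q_c\le\min_i|\alpha_i|^{-2}.$$

The left bound is exact for one input, and the right bound is exact for invertible $B$. In general, $q_c$ is computed by quasi-convex optimization [2, 3, 4].

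*Nonlinear plants.* Vaidya and Elia [1] proved necessary conditions for incremental stabilization: $dC>\sum_i\lambda_i$ if $d<N$, and $C>\lambda_1$ if $d=N$. Here the $\lambda_i$ are the Lyapunov exponents, all assumed positive, of the physical measure or of the equilibrium. The sufficient conditions in [1, 6] do not match these bounds.

For time-varying linear plants, Diwadkar and Vaidya [5] proved analogous necessary conditions, and sufficiency for $d=N$. For $1<d<N$ they expected a tighter condition involving "some combination of Lyapunov exponents".

*Estimation.* The problem of filtering with intermittent observations was posed in [3]. Park and Sahai [8] found the exact threshold for time-invariant linear systems, following Mo and Sinopoli [7]. For nonlinear systems there are necessary conditions for a class of observers [9] and sufficient conditions for the extended Kalman filter [10].

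### What is new

- **Theorem 1** gives the optimal tracking rate for (1), both uniformly and along typical orbits of each ergodic measure. It assumes no hyperbolicity, invertibility or controllability.
- **Corollaries A–C** give an explicit $q_c$ for every stabilizable linear plant, a formula in Lyapunov exponents alone for generic actuators, and a global version.
- **Theorem 2** shows that, for diffeomorphisms with finitely many periodic points of each period, the restricted controller form used in [1] loses nothing.
- **Theorem 3** gives the exact threshold for nonlinear estimation over an erasure channel, in every moment.

To my knowledge these results are new, including the linear Corollary A.

## 2. Results

Throughout, $f:\mathbb R^N\to\mathbb R^N$ is $C^1$ and $A=Df$. The set $X$ is nonempty and compact, with $f(X)\subset X$. The matrix function $B$ is continuous and has rank $d$ on $X$.

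### Tracking

The reference is a free orbit $z_n=f^n(z_0)$ in $X$, and the error is $e_n=x_n-z_n$. An input is *causal* if $u_n$ is measurable with respect to the $\sigma$-field $\mathcal F_n$ generated by $\xi_0,\dots,\xi_{n-1}$ and an independent uniform random seed.

A rate $\beta>0$ is *achievable at $z_0$* if there are $\delta,M>0$ such that, whenever $|e_0|<\delta$, some causal input gives

$$\mathbb E\big[|e_n|^2\,1_{\{n\le\tau\}}\big]\le M\beta^n|e_0|^2\quad(n\ge0),\qquad \tau=\inf\{n:|e_n|\ge\delta\}. \tag{2}$$

The exit step is counted, so $\beta<1$ implies $\mathbb P(\tau<\infty)=O(|e_0|^2)$. Let $\beta(z_0)$ be the infimum of the achievable rates. Let $\beta(X)$ be the infimum of the rates achievable *uniformly*, that is, at every $z_0\in X$ with common $\delta$ and $M$.

Suppose that $u=\kappa(x)+w$ makes the plant incrementally stable in the sense of [1], with constants independent of the initial states and of $w$. Then $w_n=-\kappa(z_n)$ gives (2). This is the reduction used in [1], so our conditions are necessary for that notion as well. Our sufficiency results concern free reference orbits, not arbitrary external inputs $w$.

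### Modes

Every ergodic measure $\mu$ on $X$ lifts uniquely to a stationary ergodic law on two-sided orbits $\mathbf z=(z_n)_{n\in\mathbb Z}$. A **mode over $\mu$** is a measurable family of subspaces $W(\mathbf z)\subset\mathbb R^N$, of a fixed dimension $k\ge1$, such that

$$A(z_n)^\top W_{n+1}=W_n\quad\text{a.s.} \tag{3}$$

Here $W_n$ is $W$ evaluated at the $n$-th shift of $\mathbf z$. Write $J(F|W)$ for the factor by which a linear map $F$ multiplies volume on $W$, and set

$$\Lambda(W)=\mathbb E\log J\big(A(z_0)^\top|W_1\big),\qquad r(W)=\mathbb E\dim\big(B(z_0)^\top W_1\big),$$

$$\gamma(W)=\frac2k\big(\Lambda(W)-C\,r(W)\big).$$

Thus $r(W)$ is the average number of independent inputs that act on the mode.

If $A$ is invertible on $X$, Oseledets' theorem for the cocycle $(A^\top)^{-1}$ shows that $\Lambda(W)$ is a sum of $k$ of the Lyapunov exponents $\lambda_1(\mu)\ge\dots\ge\lambda_N(\mu)$ of $f$. If these are distinct, the modes are the $2^N-1$ nonzero sums of Oseledets lines.

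**Theorem 1.** *With the convention $\max\emptyset=-\infty$:*

*(a) We have $\log\beta(X)=\max_W\gamma(W)$, where $W$ ranges over all modes over all ergodic measures. In particular,*

$$\boxed{\ \beta(X)<1\iff \Lambda(W)<C\,r(W)\ \text{ for every mode }W.\ } \tag{4}$$

*Every $\beta>\beta(X)$ is achieved uniformly by a feedback $u=K(z)(x-z)$ with $K$ continuous.*

*(b) For every ergodic $\mu$ and $\mu$-a.e. $z_0$, we have $\log\beta(z_0)=\max_W\gamma(W)$, where $W$ ranges over the modes over $\mu$.*

For example, take $f(x)=4x(1-x)$, $X=[0,1]$ and $B=1$. Lebesgue-typical orbits have exponent $\log2$ and can be tracked exactly when $q<1/4$. Uniform tracking is possible exactly when $q<1/16$.

**Corollary A (linear plants).** *Let $f(x)=Ax$, let $B$ be constant, and let $(A,B)$ be stabilizable. The following are equivalent.*

1. *The plant is mean-square exponentially stabilizable.*
2. *Some $P\succ0$ satisfies $P\succ A^\top PA-(1-q)A^\top PB(B^\top PB)^{-1}B^\top PA$.*
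3. *For every subspace $W$ with $A^\top W=W$ and $B^\top W\neq0$,*
$$q<\big|\det(A^\top|_W)\big|^{-2/\dim(B^\top W)} .$$

The right side takes finitely many values, and $q_c$ is the least of them, capped at $1$.

For example, let $A=\operatorname{diag}(2,3,4)$ and let $B$ have rows $(1,0)$, $(1,t)$, $(0,1)$. The classical bounds give $1/576\le q_c\le1/16$. Corollary A gives $q_c=1/24$ for $t\neq0$, and $q_c=1/36$ for $t=0$.

**Corollary B (generic actuators).** *Suppose $A$ is invertible on $X$, and put*

$$H(\mu)=\max\Big\{\lambda_1(\mu),\ \frac1d\sum_i\max(\lambda_i(\mu),0)\Big\}.$$

*(i) Suppose the exponents of $\mu$ are distinct. For Lebesgue-a.e. constant $B$, we have $\beta(z_0)<1$ for $\mu$-a.e. $z_0$ if and only if $C>H(\mu)$.*

*(ii) Suppose $f$ is $C^2$ and $X$ contains at most countably many periodic orbits, each with distinct multipliers. For a.e. polynomial $B$ of degree at most $N^2$ that has rank $d$ on $X$, we have $\beta(X)<1$ if and only if $C>H(\mu)$ for every ergodic $\mu$.*

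**Corollary C (global tracking).** *Let the channel be an erasure channel. Let $G$ be a bounded neighbourhood of $X$ with $f(G)\subset G$. Suppose that for every $\varepsilon>0$ there is $T\ge1$ with the following property: when $\xi\equiv1$, every $x\in G$ can be steered inside $G$, in $T$ steps, to within $\varepsilon$ of $f^T(z)$, for every $z\in X$.*

*Then the condition in (4) holds if and only if there are $M$, $\beta<1$ and a causal controller such that*

$$\mathbb E|e_n|^2\le M\beta^n|e_0|^2\qquad\text{for all }x_0\in G,\ z_0\in X,\ n\ge0 .$$

The hypothesis holds, for instance, for $x\mapsto(x^{(2)},\dots,x^{(N)},g(x)+\xi u)$ with $g$ bounded and $G$ any large cube centred at $0$.

The controllers of [1] require the gain $K$ to be a Jacobian. The control contraction metric approach avoids this integrability constraint by enlarging the controller class [11]. For our problem, under mild hypotheses, the constraint costs nothing.

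**Theorem 2.** *Suppose $f$ maps $X$ bijectively onto $X$, $A$ is invertible on $X$, and $X$ has finitely many periodic points of each period. Then every $\beta>\beta(X)$ is achieved uniformly by $u=\kappa(x)-\kappa(z)$, for some smooth compactly supported $\kappa:\mathbb R^N\to\mathbb R^d$.*

### Estimation

Let $h$ be a $C^1$ output map on $\mathbb R^N$. An unknown orbit in $X$ produces measurements $y_n=h(z_n)+w_n$, where $(w_n)$ is an unknown bounded deterministic sequence. Each measurement is erased independently with probability $q\in(0,1)$.

An estimator computes $\hat z_n$ from an initial guess $\hat z_0\in X$ and from the erasure pattern and received measurements before time $n$. For $p>0$, call it *$p$-stable* if there are $M$ and $\beta<1$ such that, for all $z_0,\hat z_0\in X$, all $w$ and all $n$,

$$\mathbb E|\hat z_n-z_n|^p\le M\big(\beta^n|\hat z_0-z_0|^p+\|w\|_\infty^p\big). \tag{5}$$

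A *line process* is a stationary ergodic sequence $(z_n,\ell_n)$, where $(z_n)$ is an orbit in $X$ and the $\ell_n$ are lines through $0$ with $A(z_n)\ell_n=\ell_{n+1}$.

**Theorem 3.** *Suppose $X$ is the closure of its interior, and $(h,h\circ f,\dots,h\circ f^{T_0-1})$ is injective on $X$ for some $T_0$. A $p$-stable estimator exists if and only if every line process satisfies*

$$p\,\mathbb E\log\|A(z_0)|_{\ell_0}\|<\mathbb P\big(Dh(z_0)\ell_0\neq0\big)\,\log\frac1q . \tag{6}$$

Line processes play the role of the eigenvalue cycles of [8]. At a fixed point with $A=\operatorname{diag}(2,-2)$ and $Dh=(1,1)$, the lines spanned by $(1,\pm1)$ alternate, and only one of them is seen. For $p=2$, condition (6) then gives the bound $q<1/16$ of [7].

## 3. The growth rate of the Riccati recursion

For $z\in X$ and $P\succeq0$, define the symmetric matrix $R_z(P)$ by

$$v^\top R_z(P)v=\min_u\ \mathbb E\,(A(z)v+\xi B(z)u)^\top P\,(A(z)v+\xi B(z)u). \tag{7}$$

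The minimum is attained at

$$u=-\frac m{m^2+\sigma^2}(B^\top PB)^+B^\top PAv, \tag{8}$$

where $^+$ denotes the pseudoinverse. The map $R_z$ is monotone and positively homogeneous. Put

$$R^n_z=R_z\circ R_{fz}\circ\dots\circ R_{f^{n-1}z},\qquad a_n(z)=\|R_z^n(I)\|.$$

By dynamic programming, $v^\top R^n_{z_0}(I)v$ is the minimum of $\mathbb E|\eta_n|^2$, over causal square-integrable inputs, for the linear system

$$\eta_{j+1}=A(z_j)\eta_j+\xi_jB(z_j)u_j,\qquad\eta_0=v. \tag{9}$$

A single sequence of deterministic gains attains this minimum for all $v$. Hence $a_n$ is an infimum of continuous functions, and so is upper semicontinuous.

Monotonicity gives $a_{n+l}(z)\le a_n(z)\,a_l(f^nz)$. We may therefore define

$$\log\rho=\lim_n\frac1n\log\max_Xa_n,\qquad \log\rho_\mu=\lim_n\frac1n\int\log a_n\,d\mu .$$

For ergodic $\mu$, Kingman's theorem gives $a_n^{1/n}\to\rho_\mu$ $\mu$-a.e.

**Proposition 4.** *The maximum of $\gamma$ over all modes is $\log\rho$. Its maximum over the modes over $\mu$ is $\log\rho_\mu$.*

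The determinant argument of [1, 2] is applied there to positive definite matrices. We need it on every face of the semidefinite cone. Write $\operatorname{pdet}P$ for the product of the nonzero eigenvalues of $P$.

**Lemma 5.** *If $P\succeq0$ has range $W\neq0$, then $R_z(P)$ has range $A^\top W$. If $A^\top$ is injective on $W$, then*

$$\operatorname{pdet}R_z(P)=J(A^\top|W)^2\,q^{\dim B^\top W}\operatorname{pdet}P .$$

*Proof.* Write $P=FF^\top$ with $F$ of full column rank $k$. Let $\Pi$ be the orthogonal projection of $\mathbb R^k$ onto the range of $F^\top B$. Its rank is $\dim B^\top W$. Completing the square in (7) gives

$$R_z(P)=A^\top F\,\big(I-(1-q)\Pi\big)\,F^\top A .$$

The middle factor is positive definite, with determinant $q^{\operatorname{rank}\Pi}$. Also $\det(F^\top AA^\top F)=J(A^\top|W)^2\det(F^\top F)$. Both claims follow. ∎

*Proof of Proposition 4.* Call a stationary ergodic sequence $(z_n,W_n)$ a *random mode* if $(z_n)$ is an orbit in $X$, the dimension of $W_n$ is a constant $k\ge1$, and (3) holds. The subspaces need not be functions of the orbit. Define $\Lambda$, $r$ and $\gamma$ as before, and abbreviate

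$$J_j=J(A(z_j)^\top|W_{j+1}),\qquad r_j=\dim B(z_j)^\top W_{j+1}.$$

**Step 1: every random mode gives a lower bound.** Let $\Pi_n$ be the orthogonal projection onto $W_n$. Since $I\succeq\Pi_n$, Lemma 5 gives

$$a_n(z_0)^k\ge\operatorname{pdet}R^n_{z_0}(\Pi_n)=\prod_{j<n}J_j^2q^{r_j}.$$

Take logarithms and expectations. If $\mu$ is the law of $z_0$, we obtain

$$\gamma(W)\le\log\rho_\mu\le\log\rho. \tag{10}$$

We now prove the two assertions together. Let $\rho_*$ denote $\rho$ or $\rho_\mu$. In the second case, consider only random modes over $\mu$. By (10) we may assume $\rho_*>0$.

**Step 2: some random mode attains the bound.** For each $n$ choose a starting point $z_0$. In the first case take a maximizer of $a_n$. In the second, take a fixed $\mu$-generic point at which Kingman's limit holds.

The matrices $Q_j=R^{n-j}_{z_j}(I)$, $0\le j\le n$, are nonzero. Put $P_j=Q_j/\|Q_j\|$ and $c_j=\|Q_j\|/\|Q_{j+1}\|$. For $j<n$,

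$$c_jP_j=R_{z_j}(P_{j+1}),\qquad 0<c_j\le\bar c:=\max_X\|A\|^2,\qquad\prod_{j<n}c_j=a_n(z_0).$$

Extend $(z_j,P_j,c_j)$ arbitrarily to a point of the compact space

$$\big(X\times\{P\succeq0:\|P\|=1\}\times[0,\bar c]\big)^{\mathbb Z}.$$

Average the point masses at its first $n$ shifts, and take a weak limit along a subsequence $n\to\infty$. The limit is shift invariant. Under it, almost surely,

$$z_{j+1}=f(z_j),\qquad c_jP_j\preceq R_{z_j}(P_{j+1}), \tag{11}$$

because these conditions are closed by (7). Upper semicontinuity of $\log$ gives $\mathbb E\log c_0\ge\log\rho_*$.

Pass to an ergodic component with the same properties. In the second case it can be taken over $\mu$, since $\mu$ is ergodic. In particular, $c_j>0$ a.s.

Let $W_j$ be the range of $P_j$. By (11), $W_j\subset A(z_j)^\top W_{j+1}$. So $\dim W_j$ is nondecreasing in $j$. Being stationary and ergodic, it is a constant $k\ge1$. Thus (3) holds, and $W$ is a random mode.

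The two matrices compared in (11) now have the same range. Apply Lemma 5, multiply over $j<n$, and use $\operatorname{pdet}P_n\le1$. This gives

$$\operatorname{pdet}P_0\prod_{j<n}c_j^k\le\prod_{j<n}J_j^2q^{r_j}.$$

Birkhoff's theorem yields $\gamma(W)\ge\mathbb E\log c_0\ge\log\rho_*$.

**Step 3: a maximizer of largest dimension is a mode.** Put

$$\Phi(W)=2\Lambda(W)-2Cr(W)-\dim W\cdot\log\rho_*,\qquad\Phi(0)=0 .$$

Then $\Phi\le0$ by Step 1. Choose a random mode $W$ with $\Phi(W)=0$ and the largest possible dimension. Take two copies $W,\widetilde W$ that are conditionally independent given the orbit. Almost every ergodic component of their joint law has the same two marginals. Work on such a component.

Set $U_n=W_n+\widetilde W_n$ and $D_n=W_n\cap\widetilde W_n$. We have $A(z_n)^\top U_{n+1}=U_n$, so $\dim U_n$ is monotone and therefore constant. Hence $A(z_n)^\top$ is injective on $U_{n+1}$. It follows that $U$ is a random mode, and $D$ is a random mode or zero. Linear algebra gives

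$$r(U)+r(D)\le r(W)+r(\widetilde W).$$

Let $\mathbf d$ be the exterior product of a basis of $D_n$, with $\mathbf d=1$ if $D_n=0$. Let $\mathbf a$ and $\mathbf b$ be the exterior products of vectors completing it to bases of $W_n$ and $\widetilde W_n$. The number

$$\theta_n=\frac{|\mathbf d\wedge\mathbf a\wedge\mathbf b|\,|\mathbf d|}{|\mathbf d\wedge\mathbf a|\,|\mathbf d\wedge\mathbf b|}\in(0,1]$$

does not depend on these choices. Applying $A(z_j)^\top$ to the bases gives

$$\frac{J_j(U)J_j(D)}{J_j(W)J_j(\widetilde W)}=\frac{\theta_j}{\theta_{j+1}} .$$

The product over $0\le j<n$ is at least $\theta_0$. By Birkhoff's theorem, $\Lambda(U)+\Lambda(D)\ge\Lambda(W)+\Lambda(\widetilde W)$.

Therefore $\Phi(U)+\Phi(D)\ge0$, which forces $\Phi(U)=0$. By maximality of the dimension, $W=\widetilde W$ a.s. Conditionally independent copies agree almost surely only if their conditional law is a point mass. So $W$ is a measurable function of the orbit. ∎

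Step 2 is a stationary version of the sub-eigenvector construction in nonlinear Perron–Frobenius theory (compare [12]), using empirical measures as in [13]. Step 3 follows the uniqueness argument for the maximal destabilizing subbundle of Harder and Narasimhan [14].

## 4. Proof of Theorem 1

By Proposition 4, it remains to identify the tracking rates with $\rho$ and $\rho_\mu$, and to construct $K$.

### No controller beats the linearization

**Lemma 6.** *If $\beta$ is achievable at $z_0$ with constant $M$, then $a_n(z_0)\le M\beta^n$ for all $n$.*

*Proof.* Decreasing $\delta$ preserves (2). So we may assume that $B$ is uniformly injective within distance $\delta$ of $X$.

Fix $n$ and a unit vector $v$, take $e_0=tv$, and let $t\downarrow0$. For the inputs given by (2), define the $\mathcal F_j$-measurable variables

$$\eta_j^t=t^{-1}e_j1_{\{j\le\tau\}},\qquad u^t_j=t^{-1}u_j1_{\{j<\tau\}} .$$

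By (2), the $\eta^t_j$ are bounded in $L^2$ and $\mathbb P(\tau\le n)=O(t^2)$. Since

$$\mathbb E\big[|e_{j+1}|^2\mid\mathcal F_j\big]\ge\sigma^2|B(x_j)u_j|^2,$$

the $u_j^t$ are bounded in $L^2$ too.

Consider the remainder

$$\eta^t_{j+1}-A(z_j)\eta^t_j-\xi_jB(z_j)u^t_j .$$

It is bounded in $L^2$. It tends to zero in probability, because $f$ is differentiable, $B$ is continuous and $\mathbb P(\tau\le n)\to0$. It therefore tends to zero weakly in $L^2$.

Take weak limits of the $\eta_j^t$ and $u_j^t$ along a subsequence. The limits are adapted. They satisfy (9), because multiplication by $\xi_j$ is a bounded operator from $L^2(\mathcal F_j)$ to $L^2$. Weak lower semicontinuity of the norm gives

$$v^\top R^n_{z_0}(I)v\le\mathbb E|\eta_n|^2\le M\beta^n. \qquad ∎$$

Hence $\beta(X)\ge\rho$, and $\beta(z_0)\ge\rho_\mu$ for $\mu$-a.e. $z_0$.

### Block controllers achieve the bound

Let $g$ be continuous with $e^g>a_T$ on $X$. The $T$ gains that are optimal for (9) at a point $z$ give

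$$\mathbb E|\eta_T|^2<e^{g(z_0)}|\eta_0|^2\qquad(\eta_0\ne0)$$

for all $z_0$ in a closed neighbourhood of $z$. Finitely many such neighbourhoods cover $X$. We thus obtain uniformly bounded gains $K_0,\dots,K_{T-1}$, depending on $z_0$, for which the inequality holds with a uniform margin.

Apply $u_j=K_je_j$ to the plant. For $j<\tau$,

$$e_{j+1}=\big(A(z_j)+\xi_jB(z_j)K_j+\Delta_j\big)e_j,\qquad\|\Delta_j\|\le o(1)\,(1+|\xi_j|),$$

where $o(1)$ is deterministic and tends to zero uniformly as $\delta\to0$. Expand the product of these matrices, and use independence and $\mathbb E\xi^2<\infty$. For small $\delta$ we get

$$\mathbb E\big[|e_T|^21_{\{T\le\tau\}}\big]\le e^{g(z_0)}|e_0|^2 . \tag{12}$$

These blocks can be concatenated. An incomplete block costs only a constant factor.

If $\beta>\rho$, choose $T$ with $\max a_T<\beta^T$ and take $g=T\log\beta$. This proves $\beta(X)=\rho$.

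If $\beta>\rho_\mu$, choose $T$ with $\int\log a_T\,d\mu<T\log\beta$. By upper semicontinuity there is a continuous $g>\log a_T$ with $\int g\,d\mu<T\log\beta$. For $\mu$-a.e. $z_0$, the limits

$$\lim_{l\to\infty}\frac1l\sum_{j<l}g(z_{i+jT}),\qquad0\le i<T,$$

exist and have mean $\int g\,d\mu$. Choose $i$ for which the limit is less than $T\log\beta$. Apply zero input for $i$ steps, and then use (12) repeatedly. This achieves the rate $\beta$ and proves (b).

### A continuous memoryless gain

**Lemma 7.** *(i) If $\beta>\rho$, there are continuous $P\succ0$ and $K$ on $X$ such that*

$$\mathbb E\,(A+\xi BK)(z)^\top P(fz)\,(A+\xi BK)(z)\prec\beta P(z)\qquad(z\in X). \tag{13}$$

*(ii) Suppose (13) holds and $u=K(z)e+o(|e|)$ uniformly in $z\in X$. Put $V_n=e_n^\top P(z_n)e_n$. Then, for some $\delta>0$, we have $\mathbb E[V_{n+1}\mid\mathcal F_n]\le\beta V_n$ whenever $|e_n|<\delta$. In particular, (2) holds uniformly.*

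*Proof.* (i) Define

$$P_0=I,\qquad P_{n+1}(z)=I+\beta^{-1}R_z(P_n(fz)).$$

These functions are continuous, because $P_n\succeq I$ and $B$ has rank $d$. The number $v^\top P_n(z)v$ is the minimum of $\mathbb E\sum_{j\le n}\beta^{-j}|\eta_j|^2$ for (9). Block gains for a rate between $\rho$ and $\beta$ show that $P_n\preceq MI$, with $M$ independent of $n$ and $z$.

Under the optimal input for horizon $n$, some $j\le n$ satisfies $\beta^{-j}\mathbb E|\eta_j|^2\le M|v|^2/(n+1)$. At that time, switch to the optimal input for the remaining horizon $n+1-j$. This shows that

$$P_{n+1}\preceq P_n+\frac{M^2}{n+1}I .$$

For $n\ge2M^2$, the function $P=P_n$ therefore satisfies $R_z(P(fz))\preceq\beta(P(z)-\frac12I)$. Take $K(z)$ from (8), with the matrix $P(fz)$.

(ii) We have $e_{n+1}=(A+\xi_nBK)(z_n)e_n+(1+|\xi_n|)\,o(|e_n|)$. By compactness, (13) has a uniform margin, which absorbs the last term. Since $\{n+1\le\tau\}\in\mathcal F_n$, we get

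$$\mathbb E[V_{n+1}1_{\{n+1\le\tau\}}]\le\beta\,\mathbb E[V_n1_{\{n\le\tau\}}]. \qquad ∎$$

This completes the proof of Theorem 1.

## 5. Proofs of the corollaries

**Corollary A.** Take $X=\{0\}$. By Lemma 6, statement 1 implies $\rho<1$. By Lemma 7(i), $\rho<1$ implies statement 2. Statement 2 implies statement 1, using the gain (8).

The modes are exactly the nonzero subspaces with $A^\top W=W$. If $B^\top W=0$, stabilizability gives $|\det(A^\top|_W)|<1$, so this mode satisfies the inequality in (4). For the other modes, that inequality is statement 3. ∎

**Corollary B.** Suppose first that every mode over $\mu$ has $r(W)=\min(k,d)$.

If $C>H(\mu)$, then

$$\Lambda(W)\le\min\Big(k\lambda_1,\sum_i\max(\lambda_i,0)\Big)<C\min(k,d).$$

Conversely, suppose every mode satisfies $\Lambda<Cr$. If $\lambda_1\le0$, then $H(\mu)=0<C$. Otherwise, apply the inequality to the Oseledets bundle corresponding to $\lambda_1$, and to the sum of the bundles corresponding to positive $\lambda_i$. This gives $C>H(\mu)$.

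It remains to show that $r(W)=\min(k,d)$ for almost every $B$.

In case (i) there are finitely many modes. For any fixed subspace the rank is maximal for a.e. $B$, so Fubini's theorem applies.

In case (ii), periodic measures carry only countably many modes, and the same argument handles them. For any other ergodic measure, almost every orbit consists of distinct points. The pair $(z_j,W_{j+1})$ is a $C^1$ function of $(z_0,W_0)$, which ranges over a manifold of dimension $N+k(N-k)\le N^2$.

Fix $N^2+1$ nonnegative times, and at each of them prescribe a non-maximal value of $\dim B(z_j)^\top W_{j+1}$. Polynomials of degree at most $N^2$ interpolate arbitrary values at $N^2+1$ distinct points. So the triples $(z_0,W_0,B)$ with distinct points and the prescribed ranks form a $C^1$ manifold of codimension at least $N^2+1$. Its projection to the space of polynomials $B$ is null.

There are countably many choices of times and ranks. Hence, for a.e. $B$, the rank drops at most $N^2$ times along any such orbit, whatever $W_0$ is. Birkhoff's theorem gives $r(W)=\min(k,d)$. ∎

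**Corollary C.** The global bound implies (2), which gives necessity.

For sufficiency, take $P$, $K$, $\delta$ and $V$ from Lemma 7, with $\beta<1$. Choose $a>0$ so small that $V<a$ implies that $|e|<\delta$ and that the next state under $u=Ke$ lies in $G$. Choose $\varepsilon$ so that $|e|\le\varepsilon$ implies $V\le a/2$. Let $T$ be the corresponding steering time.

Use $u=Ke$ while $V<a$. When $V\ge a$, begin a steering sequence, and start a new one after every erasure. After $T$ consecutive deliveries we have $V\le a/2$, and we return to $u=Ke$.

Put $b_0=0$ and $b_i=\frac12\big(\frac{1-q}2\big)^{T-i}$ for $1\le i\le T$. Define $\widetilde V=V$ while the local feedback is in use. During steering, after $i<T$ consecutive deliveries, define $\widetilde V=a(1-b_i)$.

Starting to steer replaces a value $V\ge a$ by $a$, so the contraction in Lemma 7 persists. From steering stage $i$, the expected next value is at most

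$$a\big(1-(1-q)b_{i+1}\big)<a(1-b_i).$$

Thus $\mathbb E\widetilde V_n$ decays geometrically. Finally, $\widetilde V_0\le V_0$, and $\widetilde V\ge c|e|^2$ for some $c>0$ because $G$ is bounded. ∎

## 6. Proof of Theorem 2

In this section, $\mu$ ranges over all invariant probability measures on $X$. We use two standard consequences of weak compactness, valid for bounded upper semicontinuous functions on $X$.

- **(F1)** $\limsup_n\max_z\frac1n\sum_{j<n}\varphi(f^jz)\le\max_\mu\int\varphi\,d\mu$.
- **(F2)** If $\varphi_i\downarrow\varphi$, then $\max_\mu\int\varphi_i\,d\mu\downarrow\max_\mu\int\varphi\,d\mu$.

The key step is a dynamical analogue of Alberti's Lusin-type theorem for gradients [15]. The approximation must hold for all invariant measures at once.

**Proposition 8.** *Under the hypotheses of Theorem 2, every continuous covector field $\omega$ on $X$ satisfies*

$$\inf_{\kappa\in C_c^\infty(\mathbb R^N)}\ \max_\mu\int\log\big(1+|d\kappa-\omega|\big)\,d\mu=0 .$$

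*Proof.* The function $\log(1+|\cdot|)$ is subadditive and is at most $|\cdot|$. So uniformly small errors are harmless, and it suffices to construct $\kappa\in C^1_c$.

Fix $\varepsilon\in(0,1)$. The letter $c$ denotes constants depending only on $N$ and on the sup norm of the original $\omega$. The map $f$ is a diffeomorphism between neighbourhoods of $X$, and negative iterates refer to this diffeomorphism.

**Step 1: good time intervals.** Choose $T_*\ge1/\varepsilon$ such that $T\le e^{\varepsilon T}$ for all $T\ge T_*$.

Call $z\in X$ *$T$-good* if there is a basis $v_1,\dots,v_N$ with the following property: for $0\le j<T$, the coordinate projections of the basis $(Df^j(z)v_a)_a$ have norm less than $e^{\varepsilon T}$. For a fixed basis, this is an open condition on $z$.

By Cramer's rule and Hadamard's inequality, these projections are bounded by

$$\frac{\prod_a|Df^j(z)v_a|}{|\det(Df^j(z)v_1,\dots,Df^j(z)v_N)|}.$$

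For a basis adapted to the Oseledets splitting, this ratio is $e^{o(j)}$. So, for every $\mu$, almost every point is $T$-good for all large $T$.

By (F2), there is $T^*$ such that the closed set of points that are not $T$-good for any $T\in[T_*,T^*]$ has measure less than $\varepsilon$ for all $\mu$. By (F1), we can fix $L\ge T^*/\varepsilon$ such that every orbit segment $(f^jy)_{|j|\le L}$ visits this set at most $3\varepsilon L$ times.

Scan such a segment from left to right, starting an interval at each good point not yet covered, provided the interval fits. This covers all but at most $4\varepsilon L$ indices by disjoint *good intervals* $[j_0,j_0+T)$, where $T\ge T_*$ and $f^{j_0}y$ is $T$-good.

**Step 2: short periodic orbits.** Let $\chi$ be a smooth bump function equal to $1$ near $0$. Subtract from $\omega$ the differential of

$$\sum_y\chi\big((x-y)/s\big)\,\omega(y)(x-y).$$

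Here $y$ runs over the finitely many periodic points of period at most $2L$, and $s$ is small enough that the supports are disjoint.

This differential is bounded by $c$, and the remainder vanishes at those periodic points. After a further change of at most $\varepsilon$ in sup norm, we may assume that $|\omega|\le c$ and that $Y=\operatorname{supp}\omega$ contains no point of period at most $2L$.

**Step 3: towers.** Each $y\in Y$ has an open neighbourhood $O_y\subset\mathbb R^N$ such that:

- the sets $f^jO_y$, $|j|\le L$, are disjoint diffeomorphic images of $O_y$, and $X\cap f^jO_y=f^j(X\cap O_y)$;
- the good intervals and bases chosen for $y$ work for every point of $X\cap O_y$.

We claim that $y$ has a relatively open neighbourhood $U_y\subset X$, with closure in $O_y$, whose boundary in $X$ is null for every $\mu$. This is the small boundary property (compare [16]). Here is a direct proof.

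Let $g$ range over polynomials of degree at most $N+1$, and fix $0\le j_0<\dots<j_N$. Where the points $f^{j_i}z$ are distinct, the map

$$(z,g)\mapsto\big(g(f^{j_i}z)\big)_{i=0}^N$$

is a $C^1$ submersion. Its zero set has codimension $N+1$, so it projects to a null set of polynomials. Thus a.e. $g$ vanishes at no more than $N$ points of any forward orbit, and at no periodic point of $X$. By Poincaré recurrence, $\mu(g=0)=0$ for all $\mu$. Take $U_y=X\cap\{g<0\}$, with such a $g$ close to $|x-y|^2-s^2$ and $s$ small. This proves the claim.

Cover $Y$ by finitely many of these sets $U_i\subset O_i$, and define successively

$$D_i=U_i\setminus\bigcup_{i'<i}\ \bigcup_{|j|\le L}f^jD_{i'} .$$

The $D_i$ are disjoint and have null boundaries. The sets $f^jD_i$, $|j|\le L$, cover $Y$. The union $D=\bigcup_i D_i$ is disjoint from $f^jD$ for $1\le j\le L$. Hence $\sum_i\mu(\overline{D_i})\le1/(L+1)$.

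By (F2), there are open sets $V_i$ with $\overline{D_i}\subset V_i\subset O_i$ and

$$\sum_i\mu(V_i)\le1/L\qquad\text{for all }\mu. \tag{14}$$

Use a partition of unity to write $\omega=\sum_{i,j}\omega_{ij}$, where $|\omega_{ij}|\le c$ and $\omega_{ij}$ has compact support in $X\cap f^jV_i$.

**Step 4: oscillation.** Fix $i$ and one of its good intervals $[j_0,j_0+T)$. Let $\ell_1,\dots,\ell_N$ be the linear forms dual to its basis. For $j$ in the interval, define $\phi_a^j=\ell_a\circ f^{j_0-j}$ on $f^jV_i$. Goodness gives a decomposition

$$\omega_{ij}=\sum_ab^j_a\,d\phi^j_a,\qquad|b_a^j\,d\phi_a^j|\le ce^{\varepsilon T}.$$

Choose a smooth $1$-periodic function $s_j$ such that $|s_j'-1|\le2T$, and $s_j'=1$ outside the arc $(j/T,(j+1)/T)$ modulo $1$. These $T$ arcs are disjoint. Set

$$\kappa_{ij}=\frac1t\sum_a\tilde b_a^j\,s_j(t\phi_a^j),$$

where $\tilde b_a^j\in C_c^\infty(f^jV_i)$ approximates $b_a^j$ uniformly on $X$. Choose the approximation first, and then take $t$ large. Up to an arbitrarily small uniform error on $X$, the difference $d\kappa_{ij}-\omega_{ij}$ equals

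$$E_{ij}=\sum_a\big(s_j'(t\phi_a^j)-1\big)\,b_a^j\,d\phi_a^j .$$

For $x\in X\cap V_i$, the phase $\phi_a^j(f^jx)=\ell_a(f^{j_0}x)$ does not depend on $j$. Since the arcs are disjoint, $E_{ij}(f^jx)\ne0$ for at most $N$ indices $j$ in the interval. At each such index,

$$\log(1+|E_{ij}(f^jx)|)\le\log(1+cTe^{\varepsilon T})\le c\,\varepsilon T .$$

For indices outside the good intervals, put $\kappa_{ij}=0$ and $E_{ij}=-\omega_{ij}$. There are at most $4\varepsilon L$ such indices, so

$$\sum_{|j|\le L}\log\big(1+|E_{ij}(f^jx)|\big)\le c\,\varepsilon L\qquad(x\in X\cap V_i).$$

Subadditivity, invariance of $\mu$ and (14) now give

$$\int\log\Big(1+\Big|\sum_{i,j}E_{ij}\Big|\Big)d\mu\le c\,\varepsilon L\sum_i\mu(V_i)\le c\,\varepsilon .$$

Take $\kappa=\sum_{i,j}\kappa_{ij}$, and add back the function from Step 2. ∎

*Proof of Theorem 2.* Take $\rho<\beta_1<\beta$, and let $P$ and $K$ satisfy (13) with $\beta_1$. By Minkowski's inequality, there is a constant $c$ such that, for every $\kappa$,

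$$\mathbb E\,(A+\xi B\,D\kappa)^\top(P\circ f)(A+\xi B\,D\kappa)\preceq\beta_1e^{\varphi}P,\qquad\varphi=2\log(1+c\|D\kappa-K\|).$$

Apply Proposition 8 to each row of $K$. This gives $\kappa$ with $\max_\mu\int\varphi\,d\mu<\log(\beta/\beta_1)$. By (F1), for large $n$,

$$\frac1n\sum_{j<n}\varphi\circ f^j<\log(\beta/\beta_1)\quad\text{on }X .$$

The left side equals $\varphi+g\circ f-g$, where $g=\frac1n\sum_{j<n}(n-1-j)\,\varphi\circ f^j$. Hence the pair $(e^gP,\,D\kappa)$ satisfies (13) with $\beta$. Lemma 7(ii) applies to $u=\kappa(x)-\kappa(z)$. ∎

## 7. Proof of Theorem 3

Let $\nu_n(z,v)$ be the number of times $0\le j<n$ with $D(h\circ f^j)(z)v\ne0$. These are the measurements that *see* $v$. Put

$$s_n=\sup_{z\in X,\ |v|=1}|Df^n(z)v|^p\,q^{\nu_n(z,v)}.$$

**Step 1: condition (6) holds if and only if $s_n$ decays exponentially.** The function

$$\psi(z,\ell)=p\log\|A(z)|_\ell\|+1_{\{Dh(z)\ell\neq0\}}\log q$$

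is upper semicontinuous and bounded above. The supremum of its $n$-step sums along trajectories is $\log s_n$. So every line process has $n\,\mathbb E\psi\le\log s_n$, and exponential decay implies (6).

Conversely, suppose $\limsup s_n^{1/n}\ge1$. Form the empirical measures of nearly maximizing trajectories, as in Section 3. A weak limit along a suitable subsequence is stationary and has $\mathbb E\psi\ge0$. It satisfies the closed conditions $z_1=f(z_0)$ and $A(z_0)\ell_0\subset\ell_1$.

Some ergodic component has the same properties. On it, $A(z_0)\ell_0\neq0$ a.s. It is therefore a line process that violates (6).

**Step 2: necessity.** Assume (5). Fix $n$, a point $z\in X$ and a unit vector $v$. Choose interior points $z^i\to z$ and numbers $t_i\downarrow0$ with $z^i+t_iv\in X$. Give the estimator the initial guess $z^i$.

If the true initial state is $z^i$ and $w=0$, then (5) forces $\hat z_n=f^n(z^i)$ for every erasure pattern.

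Now let the true initial state be $z^i+t_iv$. At each time $j<n$ that does not see $v$, put

$$w_j=h(f^jz^i)-h(f^j(z^i+t_iv))=o(t_i),$$

and put $w_j=0$ otherwise. With probability $q^{\nu_n(z,v)}$, all measurements that see $v$ are erased. The estimator then has the same data as in the first case, and outputs $f^n(z^i)$.

Divide (5) by $t_i^p$ and let $i\to\infty$. We get $q^{\nu_n(z,v)}|Df^n(z)v|^p\le M\beta^n$. So $s_n\le M\beta^n$, and (6) follows from Step 1.

**Step 3: the unobserved subspace.** For $z\in X$, define the random subspace

$$U(z)=\bigcap_{j<T,\ j\text{ received}}\ker D(h\circ f^j)(z).$$

It is always an intersection of at most $N$ of these kernels. So it has at most $(T+1)^N$ possible values.

For each nonzero value, choose a unit vector $v$ in it that maximizes $|Df^T(z)v|$. That value can occur only if all measurements that see $v$ are erased. Therefore

$$\mathbb E\,\|Df^T(z)|_{U(z)}\|^p\le(T+1)^Ns_T. \tag{15}$$

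**Step 4: sufficiency.** Assume (6). By Step 1, we can fix $T\ge T_0$ with

$$2^p(T+1)^Ns_T<2^{-p-1}.$$

The estimator works in blocks of length $T$. Suppose a block starts with true state $z$ and estimate $\hat z\in X$, and put $e=\hat z-z$. At the end of the block, choose $\tilde z\in X$ minimizing

$$|\tilde z-\hat z|+L\max_{j<T,\ j\text{ received}}|h(f^j\tilde z)-y_j|.$$

An empty maximum is zero, and $L$ will be chosen below. The new estimate is $f^T\tilde z$, with error $e^+=f^T\tilde z-f^Tz$.

Put $\epsilon=\|w\|_\infty$ and $t=|e|+L\epsilon$. Comparing $\tilde z$ with the candidate $z$ gives

$$|\tilde z-z|\le2t,\qquad|h(f^j\tilde z)-h(f^jz)|\le2t/L\quad\text{for received }j. \tag{16}$$

We claim that there are $\delta,L_0>0$ such that

$$\mathbb E|e^+|^p\le2^{-p-1}t^p\qquad\text{whenever }t\le2\delta\text{ and }L\ge L_0. \tag{17}$$

Otherwise there is a sequence of counterexamples with $0<t\to0$, $L\to\infty$ and $z\to z_*$. Along a subsequence, $(\tilde z-z)/t$ converges for each of the $2^T$ erasure patterns. By (16), each limit has norm at most $2$ and lies in the corresponding $U(z_*)$. Then (15) gives

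$$\lim t^{-p}\,\mathbb E|e^+|^p\le2^p(T+1)^Ns_T<2^{-p-1},$$

which is a contradiction.

Next, the map $(h,\dots,h\circ f^{T-1})$ is injective on the compact set $X$, so its inverse is uniformly continuous. If $L\epsilon\le\delta$, then $t\le\operatorname{diam}X+\delta$. By (16), we can therefore fix $L\ge L_0$ so large that $|e^+|\le\delta/2$ whenever $L\epsilon\le\delta$ and all $T$ measurements are received.

Let $V=\min(|e|,\delta)^p$, and define $V^+$ in the same way from $e^+$. There are three cases.

- If $L\epsilon>\delta$, then $V^+\le(L\epsilon)^p$.
- If $L\epsilon\le\delta$ and $|e|\le\delta$, then (17) gives $\mathbb EV^+\le\frac12\big(V+(L\epsilon)^p\big)$.
- If $L\epsilon\le\delta<|e|$, then $\mathbb EV^+\le\big(1-(1-2^{-p})(1-q)^T\big)V$.

So $\mathbb EV^+\le\theta V+(L\epsilon)^p$ in every case, for a fixed $\theta<1$. Since $X$ is bounded, $V$ is comparable to $|e|^p$. Iterating proves (5) at multiples of $T$.

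Between those times, propagate the estimate by $f$. Since $f$ is Lipschitz on $X$, this changes only the constant $M$. ∎
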